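# Localization-delocalization transition of dipolar bosons in an $L$-well ring: exact threshold and tunneling exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ dipolar bosons in a ring of $L$ wells, described by the extended Bose-Hubbard model, for large $N$ at fixed $L$. Using an approximate continuous-variable scheme, Mazzarella and Penna found that the four-well ground state changes from a uniform state to a two-pulse state, and left open the case $L>4$. We locate the transition exactly for every $L\ge4$, even or odd, and prove that it is continuous. For even $L$ the localized ground state is a superposition of two density waves with population imbalance $\pm m$. We prove that its tunneling splitting is $\exp[-N(\operatorname{artanh}m-m)+O(\ln N)]$. The exponent is the same on all even rings and on all regular bipartite lattices with equivalent sublattices. The results for rings persist with the full $1/r^3$ interaction if the on-site repulsion is at least $9/8$ of the nearest-neighbor one.

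## 1. Introduction

In a few coupled potential wells, the competition of tunneling, on-site repulsion $U_0$ and dipolar repulsion $U_1$ can produce macroscopic superpositions of differently localized condensates [1]. Their structure depends strongly on the number of wells.

The three-well ring is equivalent to an ordinary Bose-Hubbard (BH) trimer, and its bosons localize in a single well [2]. Mazzarella and Penna [3] showed that four wells behave differently. They applied the continuous variable picture (CVP) of [4], solved its population equations under the ansatz of equal populations in opposite wells, and compared the outcome with diagonalization at $N=32$. For $U_1>U_0/2$ and weak hopping they obtained a superposition of two states, each occupying a pair of opposite wells. Rings with more wells were proposed there for further study.

Rings of eight and nine wells have been treated numerically at unit filling [5]. On bipartite lattices, two-sublattice mean-field states and their linear stability are well known (see, e.g., [6]). Linear stability, however, does not exclude an earlier discontinuous transition, and such a transition does occur in the trimer.

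The general rigorous theory does not settle these questions either. Nam and Seiringer [7] determine the low spectrum up to $o(1)$ once the mean-field minimizers are known. Klein and Rosenberger [8] express the tunneling exponent of a difference operator as a Finsler distance, which in many dimensions is an unsolved minimization over paths. Closed formulas are known for a single collective spin [9, 10].

In this work we solve both problems for the dipolar ring. With nearest-neighbor interactions and $U_0\ge0$, we prove that the ground state is asymptotically a uniform condensate if and only if the hopping amplitude satisfies $J\ge J_c$, where

$$
J_c=\frac NL\,\frac{2\gamma U_1-U_0}{1+\gamma},\qquad
\gamma=\begin{cases}1,&L\ge4\text{ even},\\ \cos(\pi/L),&L\ge5\text{ odd}.\end{cases}\tag{1}
$$

The transition is continuous. For odd $L$ the ring frustrates the density wave, and the proof requires a sharp nonlinear inequality.

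For even $L$ and $J<J_c$ we then show that the two lowest levels satisfy

$$
E_1-E_0=e^{-NS+O(\ln N)},\qquad S=\operatorname{artanh}m-m,\qquad m=\sqrt{1-J^2/J_c^2}.\tag{2}
$$

The function $S$ is the one familiar from the single-spin problem. The new statement is that it is exact for the full $L$-mode Hamiltonian. In particular, converting one density wave into the other by moving domain walls never gives a smaller exponent.

The proof uses Agmon's weighted estimates [11] and a path-integral lower bound in the spirit of Simon [12]. The two bounds match because of an explicit weight on the whole Fock space, which plays the role of a Bogomol'nyi bound [13].

## 2. The model Hamiltonian

The extended BH Hamiltonian is

$$
\hat H=-J\sum_{\langle ij\rangle}(\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i)+\frac{U_0}2\sum_i\hat n_i(\hat n_i-1)+\sum_{i<j}U_{ij}\hat n_i\hat n_j ,\tag{3}
$$

where $J>0$ and each bond is counted once. We set $\rho=N/L$, $W_{ii}=\rho U_0$ and $W_{ij}=\rho U_{ij}$. After dropping a constant, the interaction is $\hat n\cdot W\hat n/2\rho$.

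We let $N\to\infty$ with the lattice, $J$ and $W$ fixed. This is the limit underlying the CVP. The letters $C$ and $c$ denote positive constants independent of $N$, and $N$ is always assumed large.

In the Fock basis $|n\rangle=|n_1,\dots,n_L\rangle$, moving a boson from $i$ to a neighbor $j$ has matrix element $-T(n,n')$, with

$$
T(n,n')=J\sqrt{n_i(n_j+1)}.
$$

By the Perron-Frobenius theorem the normalized ground state $\Phi(n)$ is unique, positive and invariant under the lattice symmetries.

### 2.1. $L$-well dipolar-boson model

We consider two classes of lattices, with adjacency matrix $A$ and coordination number $z$.

The first class consists of the rings with $L\ge4$ and translation-invariant $W$. The lowest eigenvalue of $A$ is $-2\gamma$, with $\gamma$ as in (1). It occurs at the wave numbers $\pm k_*$, where $k_*=\pi$ for even $L$ and $k_*=\pi-\pi/L$ for odd $L$.

The second class consists of the connected regular bipartite lattices with a site permutation that preserves $\hat H$ and exchanges the sublattices $\sigma_i=\pm1$. It includes even rings and periodic square and cubic lattices of even side. Here we put $\gamma=1$, and the lowest eigenvector of $A$ is $\sigma$.

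Our assumption on the interaction is that

$$
W=gA+Q,\qquad Q\mathbf 1\propto\mathbf 1,\qquad y\cdot Qy\ge0\ \text{ whenever }\sum_iy_i=0,\tag{4}
$$

where $\mathbf 1=(1,\dots,1)$ and $Q$ vanishes on the lowest eigenspace of $A$. On a ring, $g=-\hat W(k_*)/2\gamma$, with $\hat W(k)=\sum_r W_{i,i+r}\cos kr$.

For nearest-neighbor interaction $U_1$, condition (4) holds for all $U_0\ge0$, with

$$
g=\rho\Big(U_1-\frac{U_0}{z\gamma}\Big),\qquad Q=\rho U_0\Big(I+\frac{A}{z\gamma}\Big).
$$

For dipoles perpendicular to the ring, the full interaction is

$$
U_{i,i+r}=U_1\left[\frac{\sin(\pi/L)}{\sin(\pi r/L)}\right]^3,\qquad 1\le r\le L-1.\tag{5}
$$

Appendix A proves (4) in this case for $U_0\ge\frac98U_1>0$. This range contains the weak-hopping transition point $g=0$, which lies at $U_0/U_1\simeq1.65$ for $L=4$, at $1.47$ for $L=5$, and at $\frac32\zeta(3)\simeq1.80$ for $L\to\infty$.

In both examples, $g\le0$ implies $y\cdot Wy\ge0$ for zero-sum $y$, and the uniform distribution minimizes the energy for every $J$. We therefore assume $g>0$ and define

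$$
\kappa=\frac{1-\gamma}{1+\gamma},\qquad J_c=(1-\kappa)g.\tag{6}
$$

For nearest-neighbor rings this is (1).

## 3. The $L$-well dipolar-boson model at large $N$

### 3.1. Bosonic populations and the effective potential

For populations $x_i\ge0$ with $\sum_ix_i=L$, introduce the potential

$$
V(x)=\tfrac12x\cdot Wx-2J\sum_{\langle ij\rangle}\sqrt{x_ix_j},
$$

and let $V_0$ be its minimum. To each Fock state we associate

$$
\tilde x_i=\frac{n_i+1}{\rho+1},\qquad X(n)=\rho\,[V(\tilde x)-V_0]\ge0 .
$$

Since $T(n,n')\le J(\rho+1)\sqrt{\tilde x_i\tilde x_j}$ and $|\tilde x-n/\rho|\le C/N$, we have

$$
H_{nn}-\sum_{n'}T(n,n')\ge\rho V_0+X(n)-C.\tag{7}
$$

The inequality $2|\Psi(n)\Psi(n')|\le|\Psi(n)|^2+|\Psi(n')|^2$ then gives $\hat H\ge\rho V_0+X-C$.

Conversely, placing all bosons in the orbital $\sqrt{x_i/L}$ of a minimizer gives the energy $\rho V_0+O(1)$. Hence

$$
|E_0-\rho V_0|\le C,\qquad \langle X\rangle\le C\ \text{ in every state with }\langle\hat H\rangle\le E_0+1.\tag{8}
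$$

The populations of low-energy states thus concentrate on the global minima of $V$.

### 3.2. Minima of the effective potential

Put $y=x-\mathbf 1$ and $\psi_i=\sqrt{x_i}$. The constraint implies $\sum_{\langle ij\rangle}(\psi_i-\psi_j)^2=2\sum_{\langle ij\rangle}(1-\psi_i\psi_j)$. Together with (4), this yields the identity

$$
\begin{aligned}
V(x)-V(\mathbf 1)={}&\tfrac12y\cdot Qy+(J-J_c)\sum_{\langle ij\rangle}(\psi_i-\psi_j)^2\\
&+g\sum_{\langle ij\rangle}\big[(\psi_i\psi_j-1)^2-\kappa(\psi_i-\psi_j)^2\big].
\end{aligned}\tag{9}
$$

On a bipartite lattice $\kappa=0$, and the last sum is positive unless $x=\mathbf 1$. On an odd ring $\kappa=\tan^2(\pi/2L)$. Appendix B proves that, for odd $L\ge5$,

$$
\sum_i(\psi_i\psi_{i+1}-1)^2>\tan^2\!\Big(\frac\pi{2L}\Big)\sum_i(\psi_i-\psi_{i+1})^2\tag{10}
$$

for every nonconstant $\psi\ge0$ with $\sum_i\psi_i^2=L$. In all cases, therefore, *the uniform distribution is the unique global minimum for $J\ge J_c$, including at $J=J_c$.*

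On a ring, the Hessian of $V$ at $\mathbf 1$ has eigenvalues $\Lambda_k=\hat W(k)+J(1-\cos k)$, $k\ne0$. Since $\Lambda_{k_*}=(1+\gamma)(J-J_c)$, the uniform distribution is not a minimum for $J<J_c$.

As $J\uparrow J_c$, every limit of minimizers is a minimizer at $J_c$, and so equals $\mathbf 1$. *The transition is continuous.*

At $J=J_c$ all the other modes are stable:

$$
\Lambda_k=\hat Q(k)+\frac{2g(\gamma+\cos k)}{1+\gamma}>0,\qquad k\ne0,\pm k_*.
$$

Just below $J_c$, every minimizer must then have a nonzero Fourier component at $k_*$. For odd $L$, the integers $(L-1)/2$ and $L$ are coprime, so its $L$ translates are distinct.

The trimer is an exception. For $L=3$ and $J=J_c$ the quadratic part of $V$ vanishes, while the cubic part is $-\frac38J\sum_iy_i^3$. The uniform state is then replaced before it becomes unstable.

On a bipartite lattice with $J<J_c=g$, the minimizers are explicit. With $p=J/g$, completing the square gives

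$$
V(x)=V_0+\tfrac12y\cdot Qy+g\sum_{\langle ij\rangle}\big(\sqrt{x_ix_j}-p\big)^2,\qquad
V_0=\tfrac12\mathbf 1\cdot Q\mathbf 1-\tfrac12Lzgp^2.\tag{11}
$$

The last sum vanishes only if $x_ix_j=p^2$ on every bond. By connectedness $x$ is then constant on each sublattice, and the constraint leaves the two solutions

$$
x_i^\pm=1\pm m\sigma_i,\qquad m=\sqrt{1-p^2}.
$$

The $Q$ term also vanishes at these points, so they are the only global minima.

They are nondegenerate. A null vector $\xi$ of the Hessian must satisfy $\xi_i/x_i+\xi_j/x_j=0$ on each bond. This forces $\xi_i\propto\sigma_ix_i$, which is compatible with $\sum_i\xi_i=0$ only for $\xi=0$. By compactness,

$$
V(x)-V_0\ge c\min_\pm|x-x^\pm|^2.\tag{12}
$$

### 3.3. The low-energy scenario

Let $f_c=(NL)^{-1}\sum_{i,j}\langle\hat a_i^\dagger\hat a_j\rangle$ be the ground-state fraction of bosons in the uniform orbital.

For $J\ge J_c$, (8) shows that $n/\rho\to\mathbf 1$ in probability. The interaction energy divided by $\rho$ then tends to $\frac12\mathbf 1\cdot W\mathbf 1$. By (8) again, the hopping energy divided by $\rho$ tends to its lowest possible value $-zJL$. The uniform orbital is the only lowest one-particle state, so $f_c\to1$.

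For $J<J_c$, the estimate used for (7) gives

$$
f_c\le\Big\langle\Big(L^{-1}\sum_i\sqrt{\tilde x_i}\Big)^2\Big\rangle+\frac CN.
$$

The minimizers form a compact set not containing $\mathbf 1$, so $\limsup f_c<1$.

Summarizing, *under (4), complete condensation in the uniform orbital occurs if and only if $J\ge J_c$.* Below $J_c$, the ground state of a bipartite lattice is concentrated with equal weights on $x^+$ and $x^-$. On an odd ring just below $J_c$, it is spread over at least $L$ translated density waves.

For $L=4$ we obtain $J_c=N(2U_1-U_0)/8$, and $x^\pm$ are the two-pulse solutions of [3]. They are thus the global minima, with no ansatz.

## 4. Dipolar-boson ground-state doublet

We now take a bipartite lattice with $J<g$ and prove

$$
N^{-C}e^{-NS}\le E_1-E_0\le N^Ce^{-NS},\qquad E_2-E_0\ge N^{-C},\tag{13}
$$

where $S=\operatorname{artanh}m-m$.

### 4.1. Upper bound on the splitting

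The key is the function

$$
F(n)=\frac12\sum_i\sigma_i\ln\frac{n_i!}{(\rho p)^{n_i}},
$$

which is odd under the exchange of sublattices. For any hop $i\to j$,

$$
|F(n')-F(n)|=\left|\ln\frac{\sqrt{n_i(n_j+1)}}{\rho p}\right|\le C\ln N .
$$

It follows that

$$
T(n,n')\cosh[F(n')-F(n)]=\frac g{2\rho}\big[n_i(n_j+1)+\rho^2p^2\big].
$$

When we sum over hops, the terms $n_in_j$ cancel the part $gA$ of the interaction exactly. Since $n\cdot Qn\ge\rho^2\,\mathbf 1\cdot Q\mathbf 1$, we obtain, *for every Fock state*,

$$
H_{nn}-\sum_{n'}T(n,n')\cosh[F(n')-F(n)]\ge\rho V_0-\tfrac12Lzg.\tag{14}
$$

By Stirling's formula, $F(n)=\rho\mathcal F(\tilde x)+O(\ln N)$, where

$$
\mathcal F(x)=\frac12\sum_i\sigma_ix_i\Big(\ln\frac{x_i}p-1\Big).
$$

At $x^\pm$ the derivative $\frac12\sigma_i\ln(x_i/p)$ does not depend on $i$. These points are therefore stationary under the constraint, and $\mathcal F(x^\pm)=\pm LS/2$.

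Define $D(n)=\max\{0,\,NS/2-|F(n)|\}$, and let $D^*(n)$ be the maximum of $D$ over $n$ and the states one hop away. Stationarity and (12) imply

$$
D^*(n)\le C_1\,[X(n)+\ln N].\tag{15}
$$

For a constant $B>0$, introduce

$$
h(n)=D(n)-B\ln\Big(1+\frac{D(n)}B\Big),\qquad\delta(n)=\frac B{B+D^*(n)}.
$$

Along a hop, $|h(n')-h(n)|\le(1-\delta(n))\,|F(n')-F(n)|$. Convexity gives $\cosh[(1-\delta)s]\le(1-\delta)\cosh s+\delta$. Combining (7), (8) and (14), we find

$$
P(n):=H_{nn}-E_0-\sum_{n'}T(n,n')\cosh[h(n')-h(n)]\ge\delta(n)X(n)-C_2,
$$

with $C_2$ independent of $B$.

Choose $B=3C_1(C_2+1)$. If $X\ge\ln N$, then (15) gives $\delta X\ge B/3C_1$, and hence $P\ge1$. If $X<\ln N$, then $P\ge-C_2$ and $h\le2C_1\ln N$.

Put $\phi=e^h\Phi$. Multiplying the eigenvalue equation by $e^{2h}\Phi$ and symmetrizing, we get

$$
0=\sum_n(H_{nn}-E_0)\phi(n)^2-\sum_{n,n'}T(n,n')\cosh[h(n')-h(n)]\,\phi(n)\phi(n')\ \ge\ \sum_nP(n)\phi(n)^2.
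$$

The sum of $\phi^2$ over $X\ge\ln N$ is thus at most $C_2$ times the sum over $X<\ln N$, and the latter is at most $N^{4C_1}$. As $h\ge D-C\ln N$, we conclude that

$$
\Phi(n)\le N^Ce^{-D(n)}.\tag{16}
$$

Now let $\chi=\operatorname{sgn}F$. By symmetry $\chi\Phi$ is orthogonal to $\Phi$, and by (16) its norm tends to one. Its excitation energy is

$$
\langle\chi\Phi|\hat H-E_0|\chi\Phi\rangle=\frac12\sum_{n,n'}T(n,n')\Phi(n)\Phi(n')[\chi(n)-\chi(n')]^2.\tag{17}
$$

A pair contributes only if $|F|\le C\ln N$ at both of its states. For such a pair, (16) gives $\Phi(n)\Phi(n')\le N^Ce^{-NS}$. There are polynomially many pairs, so the upper bound in (13) follows.

### 4.2. Lower bound on the splitting

Let $\Omega_\pm=\{n:|n-\rho x^\pm|\le R_0\sqrt N\}$ and $\Omega=\Omega_+\cup\Omega_-$. By (8) and (12), we can fix $R_0$ so that every state with $\langle\hat H\rangle\le E_0+1$ has weight at most $1/4$ outside $\Omega$.

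Take $t=(zgm)^{-1}\ln N$ and consider the nonnegative symmetric kernel $K(n,n')=\langle n'|e^{-t(\hat H-E_0)}|n\rangle$. Appendix C shows that

$$
K(n,n')\ge\begin{cases}N^{-C},&n,n'\text{ in the same }\Omega_\pm,\\ N^{-C}e^{-NS},&n\in\Omega_+,\ n'\in\Omega_-.\end{cases}\tag{18}
$$

Since $K\Phi=\Phi$, every real normalized state $\Psi$ satisfies

$$
t\,\langle\Psi|\hat H-E_0|\Psi\rangle\ge1-\langle\Psi|K|\Psi\rangle
=\frac12\sum_{n,n'}K(n,n')\frac{[\Phi(n)\Psi(n')-\Psi(n)\Phi(n')]^2}{\Phi(n)\Phi(n')}.\tag{19}
$$

The denominators are at most one.

Let $\Psi$ be the first excited state, and keep only the terms with $n,n'\in\Omega$. With norms and scalar products restricted to $\Omega$, half the sum of the numerators is

$$
\|\Phi\|_\Omega^2\|\Psi\|_\Omega^2-\langle\Phi|\Psi\rangle_\Omega^2\ge\tfrac9{16}-\tfrac1{16}.
$$

Here we used orthogonality on the full space and the bound on the weights outside $\Omega$. Equation (18) now gives the lower bound on $E_1-E_0$.

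For the last inequality in (13) we may assume $E_2\le E_0+1$. In the span of the three lowest eigenstates, choose a real normalized $\Psi$ orthogonal to $\Phi$ on each of $\Omega_+$ and $\Omega_-$. Keep in (19) only the pairs in the same set. By symmetry $\|\Phi\|^2_{\Omega_\pm}\ge3/8$, so half the sum of their numerators is at least $\frac38\cdot\frac34$. Hence $t(E_2-E_0)\ge N^{-C}$, and (13) is proved.

By (13) and (17), $\chi\Phi$ equals the first excited state up to an exponentially small error. The two lowest states are thus the even and odd combinations of the localized states $(1\pm\chi)\Phi/\sqrt2$. A density wave turns into its partner in the time $\pi\hbar/(E_1-E_0)=e^{NS+O(\ln N)}$.

The exponent does not depend on $Q$, and it depends on the lattice only through $m$. Near the transition $S\simeq m^3/3$, while for weak hopping $S\simeq\ln(2g/J)-1$. For the four-well model of [3],

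$$
m^2=1-\frac{64J^2}{N^2(2U_1-U_0)^2}.
$$

## 5. Conclusions

We have determined the large-$N$ localization-delocalization transition of dipolar bosons on every ring with at least four wells. It takes place at the hopping amplitude (6) and is continuous, in contrast with the trimer. On odd rings, frustration shifts the threshold and produces at least $L$ equivalent density waves just below it.

On even rings, and on the bipartite lattices of section 2.1, the localized ground state belongs to an isolated doublet with splitting (2). These statements hold for nearest-neighbor interactions with any $U_0\ge0$, and on rings for the full dipolar interaction with $U_0\ge\frac98U_1$.

The constants in our estimates depend on the lattice, so we make no claim about $L\to\infty$ at fixed filling. The prefactor of the splitting and the explicit localized profile on odd rings are not determined here.

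## Appendix A. The full dipolar interaction

For $0<u<1$,

$$
\frac{\pi}{\sin\pi u}=\int_{\mathbb R}\frac{e^{(u-1/2)s}}{2\cosh(s/2)}\,ds .
$$

The cube has the same form with a positive even density, obtained by convolution. Setting $u=r/L$ and $\tau=e^{-|s|/L}$, we can therefore write (5) as

$$
U_{i,i+r}=\int_0^1(\tau^r+\tau^{L-r})\,d\nu(\tau),
$$

with a positive measure $\nu$. Summing the geometric series gives $\hat W(k)=\rho\,w(\cos k)$, where

$$
w(s)=U_0+\int\left[\frac{(1-\tau^L)(1-\tau^2)}{1-2\tau s+\tau^2}-1-\tau^L\right]d\nu .
$$

The function $w$ is increasing and convex on $[-1,1)$. In particular, $g\le0$ implies $\hat W(k)\ge\hat W(k_*)\ge0$ for $k\neq0$.

Condition (4) requires that, at the points $s=\cos k\ge-\gamma$ with $k\ne0$, the graph of $w$ lie above the line through $(-\gamma,w(-\gamma))$ and the origin. By convexity it suffices that $w(-\gamma)+\gamma w'(-\gamma)\ge0$. This expression decreases with $\gamma$, so it is at least

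$$
w(-1)+w'(-1)=U_0-\int\big[a+\tau^L(2-a)\big]d\nu,\qquad a=\frac{2\tau^2(3+\tau)}{(1+\tau)^3}.
$$

On $[0,1]$ we have $\tau^2\le a\le\frac98\tau$. The second inequality is equivalent to $9\tau^3+11\tau^2-21\tau+9\ge0$, which follows from $9\tau^3\ge12\tau-16/3$.

Also $\tau(2-a)\le\tau(2-\tau^2)<9/8$. The integral is therefore at most $\frac98\int(\tau+\tau^{L-1})d\nu=\frac98U_1$, as required.

## Appendix B. The inequality for odd rings

In this appendix $\langle\cdot\rangle$ denotes the average over sites, and $\|f\|^2=\langle f^2\rangle$.

Suppose that a nonconstant $\psi$ violates (10). Put $b_i=\psi_i\psi_{i+1}$ and $d=1-\langle b\rangle=\frac12\langle(\psi_i-\psi_{i+1})^2\rangle>0$. The violation reads

$$
\operatorname{Var}b+d^2\le2\kappa d,
$$

so that $d\le2\kappa<1$. Rescale $\psi$ to make $\langle b\rangle=1$. In the rescaled variables, define

$$
q=b-1,\qquad v=\|q\|^2,\qquad R=\kappa\langle(\psi_i-\psi_{i+1})^2\rangle=\frac{2\kappa d}{1-d}>0.
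$$

The violation becomes $v\le R-\Gamma R^2$, with $\Gamma=(1-2\kappa)/4\kappa^2$. In particular $R\ge v$ and $v\le1/4\Gamma$.

Let $\beta=(L/5)^4\ge1$. At $L=5$ we have $\kappa=1-2/\sqrt5$ and $\Gamma>17.6$. Since $\tan s/s$ is increasing, $\Gamma\ge17.6\beta$ for all $L\ge5$. Hence

$$
R\ge v+17.6\,\beta v^2,\qquad\beta v\le1/70.4.\tag{B.1}
$$

We will derive an incompatible upper bound on $R$.

*Logarithmic variables.* Because $\langle q\rangle=0$ and $L-1\le4\beta$,

$$
\max|q|\le\sqrt{(L-1)v}\le2\sqrt{\beta v}<0.24 .
$$

All $\psi_i$ are thus positive, and we can set $\lambda_i=\ln b_i$ and $\omega_i=\ln(\psi_i/\psi_{i+1})$. The elementary bounds $b\lambda^2\le q^2$ and $0\le q-\lambda\le q^2/1.52$ give

$$
\|\lambda\|^2\le1.32\,v,\qquad\|q-\lambda\|\le1.32\,\beta v.\tag{B.2}
$$

In Fourier space, $\hat\omega_k=-i\tan(k/2)\hat\lambda_k$. Write $\lambda=\xi+\eta$, where $\xi$ contains the modes $\pm k_*$ and $\eta$ all the others. Decompose $\sqrt\kappa\,\omega=\xi'+\eta'$ in the same way, and put $\alpha=\|\xi\|$, $\epsilon=\|\eta\|$.

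We have $\tan(k_*/2)=\kappa^{-1/2}$. For the other modes, $|\tan(k/2)|\le\cot(3\pi/2L)\le\frac13\kappa^{-1/2}$. Therefore

$$
\xi_j=\sqrt2\alpha\cos(k_*j+\varphi),\qquad\xi'_j=\sqrt2\alpha\sin(k_*j+\varphi),\qquad\|\eta'\|\le\epsilon/3 .
$$

*The main estimate.* The function $G=\lambda^2-\kappa\omega^2$ satisfies $\langle G\rangle\ge\frac89\epsilon^2$. Split it as

$$
G_1=\xi^2-\xi'^2,\qquad G_2=2(\xi\eta-\xi'\eta'),\qquad G_3=\eta^2-\eta'^2 .
$$

The term $G_1=2\alpha^2\cos(2k_*j+2\varphi)$ has norm $\sqrt2\alpha^2$. It is orthogonal to $\xi$, because $3k_*$ is not a multiple of $2\pi$ for odd $L\ge5$. This is the step that fails for the trimer.

Using $q=\xi+\eta+(q-\lambda)$, the identity $\xi^2+\xi'^2=2\alpha^2$, the bound $\alpha\le\|\lambda\|$ and (B.2), we obtain

$$
\begin{aligned}
|\langle qG_1\rangle|&\le\sqrt2\,\alpha^2\big(\epsilon+\|q-\lambda\|\big)\le1.87\,v\epsilon+2.47\,\beta v^2,\\
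|\langle qG_2\rangle|&\le\sqrt v\cdot2\sqrt2\,\alpha\cdot\tfrac{\sqrt{10}}3\,\epsilon\le3.43\,v\epsilon,\\
|\langle qG_3\rangle|&\le0.24\cdot\tfrac{10}9\,\epsilon^2 .
\end{aligned}
$$

Adding these bounds and minimizing over $\epsilon$ gives

$$
\langle bG\rangle=\langle G\rangle+\langle qG\rangle\ge0.62\,\epsilon^2-5.3\,v\epsilon-2.47\,\beta v^2\ge-13.8\,\beta v^2 .
$$

Since $\langle b\lambda^2\rangle\le v$, it follows that

$$
\kappa\langle b\omega^2\rangle\le v+13.8\,\beta v^2.\tag{B.3}
$$

*Return to $R$.* For odd $L$ one has $\omega_j=\sum_{r=1}^{L-1}(-1)^r\lambda_{j+r}$. With $L(L-1)\le20\beta$, this gives

$$
\omega_j^2\le L(L-1)\|\lambda\|^2\le26.4\,\beta v<1 .
$$

For $\omega^2\le1$ we have $4\sinh^2(\omega/2)\le\omega^2(1+\omega^2/11)$. As $(\psi_j-\psi_{j+1})^2=4b_j\sinh^2(\omega_j/2)$, equation (B.3) implies

$$
R\le(v+13.8\,\beta v^2)(1+2.4\,\beta v)\le v+16.7\,\beta v^2 .
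$$

Comparison with (B.1) forces $v=0$ and then $R=0$. This contradiction proves (10).

## Appendix C. Lower bound on the propagator

We compare the dynamics with that of $N$ independent random walkers. Let $\mu(s)$, $0\le s\le t$, be one of the following solutions of $\dot\mu=zg(\mu^2-m^2)$:

$$
\mu=m,\qquad\mu=-m,\qquad\mu=-m\tanh[zgm(s-t/2)] .
$$

By the choice of $t$, the last one runs from $m-O(1/N)$ to $-m+O(1/N)$. Put

$$
x_i(s)=1+\sigma_i\mu(s),\qquad\vartheta(s)=\frac12\ln\frac p{1-\mu(s)} .
$$

Each walker starts at $i$ with probability $x_i(0)/L$ and jumps from $i$ to each neighbor at rate $Je^{-2\sigma_i\vartheta}$. This rate is $g(1-\mu)$ on the sublattice $\sigma=+1$ and $gp^2/(1-\mu)$ on the other. The master equation reduces to the equation for $\mu$, so the distribution at time $s$ is $x(s)/L$.

Let $Y_i=zJe^{-2\sigma_i\vartheta}+\sigma_i\dot\vartheta$. From $2\dot\vartheta=zg[p^2/(1-\mu)-1-\mu]$, $W\sigma=-zg\sigma$ and (11), one finds

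$$
Y-Wx\propto\mathbf 1,\qquad x\cdot Y-\tfrac12x\cdot Wx=L\mu\dot\vartheta-V_0.\tag{C.1}
$$

In the Dyson expansion of $e^{-t\hat H}$ for labeled particles, a path has weight $J$ per jump, times $\exp(-\int n\cdot Wn\,ds/2\rho)$. For one particle following the path $i(s)$, the product of the factors $J$, divided by the probability density of the walk, equals

$$
\frac L{x_{i(0)}(0)}\exp\Big[\vartheta(0)\sigma_{i(0)}-\vartheta(t)\sigma_{i(t)}+\int_0^tY_{i(s)}(s)\,ds\Big].
$$

A Fock state is the normalized sum of $\mathcal M(n)=N!/\prod_in_i!$ labeled configurations. Write $\delta n(s)=n(s)-\rho x(s)$, whose components sum to zero. Using (C.1), we obtain the exact representation

$$
\langle n'|e^{-t(\hat H-\rho V_0)}|n\rangle
=\mathcal B\;e^{N\int\mu\,d\vartheta}\;
\mathbb E\Big[\mathbb 1_{\{n(0)=n,\ n(t)=n'\}}\,e^{-\frac1{2\rho}\int_0^t\delta n\cdot W\delta n\,ds}\Big],\tag{C.2}
$$

where

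$$
\mathcal B=\frac{e^{\vartheta(0)\,\sigma\cdot n-\vartheta(t)\,\sigma\cdot n'}}{\sqrt{\mathcal M(n)\mathcal M(n')}\ \prod_i(x_i(0)/L)^{n_i}} .
$$

We bound the three factors when $n$ and $n'$ lie within $O(\sqrt N)$ of $\rho x(0)$ and $\rho x(t)$.

At both ends, $e^{2\sigma_i\vartheta}=(x_i/p)(1+O(1/N))$. Hence $\mathcal B\ge c\,[\pi_0(n)\pi_t(n')]^{-1/2}\ge c$, where $\pi_s(n)=\mathcal M(n)\prod_i(x_i(s)/L)^{n_i}$ is a probability.

The integral $\int\mu\,d\vartheta$ vanishes for the constant solutions. For the third solution,

$$
\int\mu\,d\vartheta=-\frac12\int_{-m}^m\frac{\mu\,d\mu}{1-\mu}+O(1/N)=-S+O(1/N).
$$

It remains to bound the expectation. Let $\Pi_{ij}$ be the probability that a walker starts at $i$ and ends at $j$. The rates lie between positive constants, the lattice is connected and $t\ge1$, so $\Pi_{ij}\ge c$.

Choose nonnegative integers $M_{ij}=N\Pi_{ij}+O(\sqrt N)$ with row sums $n_i$ and column sums $n'_j$. To do so, round the entries with $i,j<L$ and let the sums determine the last row and column. By Stirling's formula, the event that exactly $M_{ij}$ walkers go from $i$ to $j$, for all $i$ and $j$, has probability at least $N^{-C}$.

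Given this event and the endpoints of each walker, the walkers are independent. Each $n_i(s)$ therefore has variance at most $N$. Its mean is linear in $M$, with coefficients in $[0,1]$, and equals $\rho x_i(s)$ at $M=N\Pi$. The conditional mean of $|\delta n(s)|^2$ is thus at most $CN$, uniformly in $s$.

By Jensen's inequality, the expectation in (C.2) is at least $N^{-C}e^{-Ct}$. Since $t=O(\ln N)$ and $E_0\ge\rho V_0-C$, this proves (18).
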